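\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Ex}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}

\title{When does the Zhang model have a unique stationary state,\\ and how large are its avalanches?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Zhang model of Self-Organized Criticality as a random piecewise affine system. For all critical energies outside a set of Hausdorff dimension zero, the SRB measure exists and has finitely many ergodic components, each obeying a Ledrappier--Young formula. On boxes in dimension $d\ge2$, for such energies above an explicit bound independent of the size, the stationary state is unique and is approached exponentially fast. At small critical energy we prove one conjecture of Blanchard, Cessac and Kr\"uger and disprove another. For all parameters the mean avalanche size on a cube of side $L$ is of order $L^2$, which replaces their conditional logarithmic bound.
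\end{abstract}

\section{Introduction.}

Self-Organized Criticality (SOC) was proposed by Bak, Tang and Wiesenfeld \cite{BTW} as a mechanism by which a slowly driven system produces events on all scales. Its predictions concern a stationary state, so one must first know that this state exists and does not depend on the initial condition. For the abelian sandpile, a finite Markov chain, this is well understood \cite{Dhar}. In the Zhang model \cite{Zhang} the energies are continuous, the topplings do not commute, and the evolution is discontinuous. Even existence is then a problem.

Blanchard, Cessac and Kr\"uger \cite{BCK} described this model as a piecewise affine skew product. Assuming ergodicity, invertibility and the validity of the Ledrappier--Young formula \cite{LY}, they linked Lyapunov exponents, dimensions and avalanche sizes. They deduced that the mean size on $N$ sites is at least of order $\log N$, and that a power law for the size must have exponent $\tau\le2$. They conjectured that orbits stay away from the singularities for almost every small critical energy (their Conjecture 1), and that the Sinai--Ruelle--Bowen (SRB) measure is always unique (their Conjecture 2).

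Kruglikov and Rypdal \cite{KR} later proved uniform contraction, gave a symbolic coding when the singularities are removable, and computed the entropy for most parameters. They left the existence of SRB measures open. Uniqueness is known for the one-dimensional chain, either in a special range of critical energies \cite{BCK,CBKM} or when the added amounts have a density \cite{FMQR,FLM}. We know of no earlier uniqueness theorem for lattices of arbitrary size in dimension $d\ge2$.

In this paper we remove the assumptions of \cite{BCK} for all critical energies outside a set of Hausdorff dimension zero. On every finite lattice the SRB measure exists and has finitely many ergodic components (Theorem \ref{finite}), and these satisfy a dimension formula (Proposition \ref{LYprop}). On boxes with $d\ge2$ there is a single, exponentially mixing stationary state once the critical energy exceeds a bound independent of the size (Theorem \ref{unique}). For the original planar model the bound is $8$ energy quanta. Some restriction is necessary, because Conjecture 2 is false as stated (Proposition \ref{counter}). Conjecture 1 is true (Proposition \ref{small}). Finally, with no exceptional parameters, we give two-sided bounds of order $L^2$ on the mean avalanche size (Theorem \ref{size}). They imply $\tau\le 2-2/(d+2)$.

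Several ideas come from earlier work. Bounding complexity by the multiplicity of singularities is Buzzi's method \cite{Buzzi}, applied to this model in \cite{KR}. Combining a subexponential count of itineraries with the variation of a parameter is the strategy of Gaiv\~ao and Pires \cite{GP} for deterministic injective piecewise contractions; see \cite{Gai} for exceptional sets of dimension zero on the interval. Here the maps are random and may be degenerate, and one parameter moves all the singularities at once. The main new tools are an arithmetic obstruction to repeated ties with the threshold, and a class of avalanches that can be controlled on boxes of any size.

\section{The stationary states of the Zhang model.}

\subsection{The model.}

Let $\Lambda\subset\Z^d$ be a connected set of $N$ sites, $2\le N<\infty$, with graph diameter $D$. Fix a critical energy $E>0$ and $\e\in[0,1)$, and put $\beta=(1-\e)/(2d)$. Zhang's original rule is $\e=0$. The stable configurations form $\M=[0,E)^\Lambda$. We write $\|\cdot\|$ for the $\ell^1$ norm and its operator norm, and $e_i$ for the basis vectors.

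Let $P_{ij}=1/(2d)$ if $i,j\in\Lambda$ are neighbours, and $P_{ij}=0$ otherwise. Set
\[
\Delta=I-P,\qquad G=\Delta^{-1},\qquad g=G\one .
\]
Thus $G\ge0$ is the Green function of simple random walk killed outside $\Lambda$, and $g_i$ is its mean exit time from $i$. A toppling site keeps a fraction $\e$ of its energy and sends a fraction $\beta$ in each lattice direction. Toppling all the sites of $A\subset\Lambda$ at once is the linear map
\[
R_A=I-(1-\e)\Delta\one_A ,
\]
where $\one_A$ is the coordinate projection. It has nonnegative entries and $\|R_A\|\le1$.

To activate a site $a$ in $x\in\M$, add one unit of energy, called a grain, and relax:
\[
x^0=x+e_a,\qquad A_j=\{i:x^j_i\ge E\},\qquad x^{j+1}=R_{A_j}x^j .
\]
The avalanche stops at the first $k$ with $A_k=\emptyset$. Its result is $T_ax=x^k$ and its size is $s=\sum_j|A_j|$. Since
\begin{equation}\label{linear}
\langle g,R_Ax\rangle=\langle g,x\rangle-(1-\e)\sum_{i\in A}x_i ,
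\end{equation}
the relaxation of any $y\ge0$ involves at most
\begin{equation}\label{maxsize}
\frac{\|y\|\max_i g_i}{(1-\e)E}
\end{equation}
topplings. For a word $w$ of sites, $T_w$ denotes the corresponding composition.

The activated sites $a_1,a_2,\dots$ are independent and uniform, and $X_t=T_{a_t}X_{t-1}$. The Markov operator is $Q\varphi=N^{-1}\sum_a\varphi\circ T_a$. A probability measure $\mu$ on $\M$ is \emph{stationary} if $\mu Q=\mu$. Equivalently, its product with the Bernoulli measure is invariant under the skew product of \cite{BCK}. The SRB measure of \cite{BCK} is the limit of $\frac1n\sum_{t<n}\mathrm{Leb}\,Q^t$, if this limit exists, where $\mathrm{Leb}$ is normalized Lebesgue measure on $\M$.

\subsection{Types, margins and contraction.}

The list $\alpha=(a;A_0,\dots,A_{k-1})$ is the \emph{type} of the avalanche, and the sequence of types along an orbit is its \emph{itinerary}. A type determines $x^0,\dots,x^k$ as affine functions of $x$. We write $f_\alpha(x)=x^k=L_\alpha(x+e_a)$, and call the functions $x\mapsto x^j_i$, $0\le j\le k$, the \emph{tests} of $\alpha$. They are $1$-Lipschitz, they do not depend on $E$, and their coefficients lie in the countable field
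\[
\F=\mathbb Q(\e).
\]
The \emph{margin} of a step is $\min_{i,j}|x^j_i-E|$. A step with margin zero is a \emph{tie}. Induction on $j$ gives the following stability property.

\begin{quote}
(S) If activating $a$ in $x$ at threshold $E$ has margin greater than $\|x-y\|+|E-E'|$, then activating $a$ in $y$ at threshold $E'$ produces the same type.
\end{quote}

To take limits we allow ties to be resolved either way. A type is \emph{allowed} at $x\in[0,E]^\Lambda$ if $x^j_i\ge E$ for $i\in A_j$ and $x^j_i\le E$ for $i\notin A_j$, where $A_k=\emptyset$. A \emph{weak orbit} is a sequence $x_0,\alpha_1,x_1,\dots$ with $\alpha_t$ allowed at $x_{t-1}$ and $x_t=f_{\alpha_t}(x_{t-1})$. True orbits are weak orbits, and every finite weak orbit can be continued indefinitely. By (\ref{maxsize}), only finitely many types are allowed as $E$ ranges over a compact interval $I\subset(0,\infty)$. Let $K=K(I)\ge2$ bound their number.

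Uniform contraction along true orbits is due to \cite{BCK,KR}. We give a short proof that covers weak orbits.

\begin{lemma}\label{contract}
Along every weak orbit, $\|L_{\alpha_n}\cdots L_{\alpha_1}\|\le(2d)^DNE/n$. Hence there are $C_0\ge1$ and $\theta<1$, depending only on $\Lambda,\e,I$, such that this norm is at most $C_0\theta^n$ for all $E\in I$.
\end{lemma}

\begin{proof}
Suppose $q\ge0$ and $\Delta q\ge0$. Then $q'=R_A^Tq=q-(1-\e)\one_A\Delta q$ satisfies $0\le q'\le q$ and $\Delta q'=R_A\Delta q\ge0$. As $\Delta\one\ge0$, the vectors $q_t=(L_{\alpha_n}\cdots L_{\alpha_{t+1}})^T\one$ satisfy $q_0\le\dots\le q_n=\one$ and $\Delta q_0\ge0$. The last inequality gives $q_0(i)\ge q_0(j)/(2d)$ for neighbours $i,j$. Moreover $\langle q_t,x_t\rangle=\langle q_{t-1},x_{t-1}\rangle+q_{t-1}(a_t)$. Therefore
\[
NE\ge\langle q_n,x_n\rangle\ge\sum_{t=1}^nq_0(a_t)\ge n(2d)^{-D}\max q_0 ,
\]
and $\max q_0$ is the norm in question. The second claim follows by cutting the orbit into blocks.
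\end{proof}

\subsection{The effect of the singularities.}

\subsubsection{Ties are rare.}

\begin{lemma}\label{ties}
Let $E\notin\F$ and $\delta>0$. There are $n\ge1$ and $r>0$ such that every weak orbit of length $n$, at any threshold in $[E-r,E+r]$, has at most $\delta n$ steps with margin $\le r$.
\end{lemma}

\begin{proof}
First, an infinite weak orbit at threshold $E$ has finitely many ties. Otherwise its initial point satisfies infinitely many equations $\ell_j(x_0)+b_j=E$. Here $b_j\in\F$, the linear forms $\ell_j$ have coefficients in $\F$, and $\ell_j\to0$ by Lemma \ref{contract}. Choose a maximal independent subfamily $\ell_{j_1},\dots,\ell_{j_k}$. Then $\ell_j=\sum_ic_{ji}\ell_{j_i}$ with $c_{ji}\in\F$, and $c_{ji}\to0$ as $j\to\infty$. Evaluating at $x_0$ gives
\[
\Big(1-\sum_ic_{ji}\Big)E=b_j-\sum_ic_{ji}b_{j_i}.
\]
For large $j$ the bracket is nonzero, so $E\in\F$, a contradiction.

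Second, for some $n$ every weak orbit of length $n$ at threshold $E$ has at most $\delta n$ ties. The infinite weak orbits form a compact space on which the shift is continuous, and those starting with a tie form a closed set. If no $n$ worked, a limit of empirical measures would be a shift-invariant measure giving this set mass at least $\delta$. Poincar\'e recurrence would then yield an orbit with infinitely many ties.

Finally, fix this $n$. If no $r$ worked, there would be weak orbits of length $n$, with thresholds tending to $E$, having more than $\delta n$ steps whose margins tend to zero. Along a subsequence the types and the positions of these steps are constant and the initial points converge. The limit contradicts the choice of $n$.
\end{proof}

\subsubsection{Counting itineraries.}

\begin{lemma}\label{count}
Let $E\notin\F$ be an interior point of $I$, and let $\delta>0$. There are an open interval $J$ with $E\in J\subset I$ and a constant $C$ with the following property. Each word of length $t$ produces at most $CK^{\delta t}$ itineraries, when the threshold ranges over $J$ and the initial configuration is arbitrary.
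\end{lemma}

\begin{proof}
Take $n,r$ from Lemma \ref{ties}, with $r$ so small that $J=(E-r/4,E+r/4)\subset I$. Arrange the itineraries of the word and of its prefixes in a tree. By Lemma \ref{contract} there is $t_0$ such that two orbits sharing their first $t'\ge t_0$ types are within $r/2$ at time $t'$. If their next types differ, then by (S) both margins at that step are at most $r$.

So every orbit passing through a branching vertex of depth at least $t_0$ has margin at most $r$ there. Each path from the root to a leaf is realized by an orbit, and hence contains at most $t_0+\delta(t+n)$ branching vertices. A vertex has at most $K$ children, so there are at most $K^{t_0+\delta(t+n)}$ leaves.
\end{proof}

\subsubsection{The exceptional critical energies.}

A word of length $t+1$ \emph{splits} if two initial configurations have the same types at steps $1,\dots,t$ and different types at step $t+1$. Let $p_t(E)$ be the fraction of words of length $t+1$ that split.

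\begin{theorem}\label{split}
There is a set $\Ex=\Ex(d,\e)\supset\F$ of Hausdorff dimension zero such that, for every positive $E\notin\Ex$ and every $\Lambda$, there are $C<\infty$ and $\gamma<1$ with $p_t(E)\le C\gamma^t$ for all $t$.
\end{theorem}

\begin{proof}
Countable unions preserve dimension zero, so we may fix $\Lambda$ and $I$. Fix $\delta>0$ and an interval $J$ given by Lemma \ref{count}.

Suppose a word of length $t+1$ splits the points $x,y$ at a threshold $E'\in J$. Then some test of the type of $x$ at step $t+1$, composed with the $t$ preceding affine maps, is $\ge E'$ at one of the two points and $<E'$ at the other. The values of this affine function on $[0,\max I]^\Lambda$ fill an interval that contains $E'$ and has length at most $\eta_t=C_0\theta^tN\max I$. Hence, for each word, the thresholds in $J$ at which it splits are covered by at most $C'K^{\delta t}$ intervals of length $\eta_t$.

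Let $Y_t=\{E'\in J:p_t(E')>K^{-\delta t}\}$. Choose a maximal subset of $Y_t$ with mutual distances greater than $\eta_t$, and let $n_t$ be its cardinality. Each of the above intervals contains at most one of its points. Averaging over words gives $n_tK^{-\delta t}\le C'K^{\delta t}$. Thus $Y_t$ is covered by at most $C'K^{2\delta t}$ intervals of length $2\eta_t$, and
\[
\dim_H\big(\limsup_t Y_t\big)\le\frac{2\delta\log K}{\log(1/\theta)} .
\]
At every other point of $J$, $p_t$ decays exponentially. Countably many such intervals $J$ cover the interior of $I$ minus $\F$. So the same bound holds for the set of $E\in I$ where exponential decay fails. Since $K$ and $\theta$ do not depend on $\delta$, we may let $\delta\to0$.
\end{proof}

By the Borel--Cantelli lemma, for $E\notin\Ex$ almost every activation sequence cuts $\M$ into only finitely many convex pieces. Orbits starting in the same piece undergo the same avalanches forever and approach each other exponentially.

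\subsection{Existence and structure of the SRB measure.}

Call $z\in\M$ \emph{tie-free} if no word applied to $z$ produces a tie.

\begin{proposition}\label{exist}
Let $E\notin\F$ and let $\nu_0$ be a probability measure on $\M$. Every weak limit point $\nu$ of $\frac1n\sum_{t<n}\nu_0Q^t$ on $[0,E]^\Lambda$ is stationary and is carried by tie-free points of $\M$.
\end{proposition}

\begin{proof}
Let $\M_r$ be the set of $x\in\M$ at which all $N$ activations have margin at least $r>0$. Each coordinate of $x$ is a test for some activation, because $N\ge2$. Together with (S), this shows that $\M_r$ is compact and that every $T_a$ is continuous at its points.

Given $\delta$, take $r$ from Lemma \ref{ties}. Since $a_{t+1}$ is independent of $X_t$, the probability that $X_t\notin\M_r$ is at most $N$ times the probability that step $t+1$ has margin $\le r$. Averaging over $t$ gives $\nu(\M_r)\ge1-N\delta$. Hence $\nu(\bigcup_r\M_r)=1$. For continuous $\varphi$ the function $Q\varphi$ is then continuous $\nu$-almost everywhere, and $\nu(Q\varphi)=\nu(\varphi)$ follows. By stationarity, almost every point has all its images in $\bigcup_r\M_r$.
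\end{proof}

Now fix $E\notin\Ex$ and choose $b>1$ with $b\gamma<1$ and $b\theta\le1$. Drive $x$ and $y$ by the same random sequence, and let $t_*\le\infty$ be the first step at which their types differ. Put
\[
\rho(x,y)=\|x-y\|+\mathbb E\big[b^{t_*};\,t_*<\infty\big].
\]
We will not need a triangle inequality for $\rho$. Let $\B$ be the Banach space of bounded Borel functions $\varphi:\M\to\mathbb C$ with
\[
[\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\rho(x,y)}<\infty,\qquad \|\varphi\|_\B=\|\varphi\|_\infty+[\varphi].
\]
It contains the Lipschitz functions. It also contains the probability that the next avalanche has a given size, duration or area.

If $x$ and $y$ have the same itinerary under all words of length $k$, then Theorem \ref{split} gives
\begin{equation}\label{rhosmall}
\rho(x,y)\le\|x-y\|+C(b\gamma)^k .
\end{equation}
By (S), every $\varphi\in\B$ is therefore continuous at tie-free points.

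\begin{theorem}\label{finite}
Let $E\notin\Ex$.
\begin{enumerate}
\item[(i)] On $\B$ one has $Q^n=\sum_\zeta\zeta^n\Pi_\zeta+W^n$. The sum runs over finitely many eigenvalues of modulus one, the $\Pi_\zeta$ are projections of finite rank, and $W$ has spectral radius less than one.
\item[(ii)] There are finitely many ergodic stationary measures $\mu_1,\dots,\mu_k$, with $k\ge1$.
\item[(iii)] For every $X_0=x\in\M$, the averages $\frac1n\sum_{t<n}\delta_xQ^t$ converge to a convex combination of the $\mu_j$. Almost surely, $\frac1n\sum_{t<n}\delta_{X_t}$ converges to one of the $\mu_j$.
\end{enumerate}
In particular the SRB measure exists and has finitely many ergodic components.
\end{theorem}

\begin{proof}
(i) Let $X_n,Y_n$ be the coupled orbits of $x,y$. Lemma \ref{contract} and the Markov property give
\[
\mathbb E[\rho(X_n,Y_n);\,t_*>n]\le C_0b^{-n}\rho(x,y),\qquad \mathbb P(t_*\le n)\le\rho(x,y).
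\]
Hence
\[
\|Q^n\varphi\|_\B\le C_0b^{-n}\|\varphi\|_\B+3\|\varphi\|_\infty .
\]
By (\ref{rhosmall}), $\M$ has finite partitions into sets on which $\rho$ is as small as we wish. So the unit ball of $\B$ is totally bounded for $\|\cdot\|_\infty$. Hennion's theorem \cite{Hen} states that this total boundedness and the displayed inequality bound the essential spectral radius of $Q$ by $1/b$. The powers of $Q$ are bounded, so the eigenvalues of modulus one are semisimple. This proves (i).

(ii) The Ces\`aro means of $Q^n$ converge in norm to $\Pi=\Pi_1$. Since $\B$ contains the Lipschitz functions, $\frac1n\sum_{t<n}\delta_xQ^t$ converges weakly to a measure $\nu_x$. By Proposition \ref{exist}, $\nu_x$ is stationary and carried by tie-free points. Therefore
\begin{equation}\label{Pi}
\Pi\varphi(x)=\nu_x(\varphi)\qquad\text{for all }\varphi\in\B .
\end{equation}
Every stationary $\mu$ satisfies $\mu(\varphi)=\mu(\Pi\varphi)$, so the stationary measures span a space of dimension at most $\operatorname{rank}\Pi$. Distinct ergodic measures are mutually singular, hence linearly independent. This gives (ii), and the ergodic decomposition gives $\nu_x=\sum_jc_j(x)\mu_j$.

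(iii) It remains to prove the almost sure statement. Choose Lipschitz functions $\varphi_j$ with $\mu_i(\varphi_j)=\delta_{ij}$. Then $c_j=\Pi\varphi_j\in\B$ and $Qc_j=c_j$, so the bounded martingale $c_j(X_t)$ has a limit $c_j^\infty$. For $\varphi\in\B$, part (i) gives $\psi\in\B$ with $\varphi-\Pi\varphi=\psi-Q\psi$. The strong law for bounded martingale differences yields
\[
\frac1n\sum_{t<n}\varphi(X_t)\longrightarrow\sum_jc_j^\infty\mu_j(\varphi)\quad\text{almost surely.}
\]
By ergodicity, $c_j=\delta_{ij}$ holds $\mu_i$-almost everywhere. Taking $\varphi=c_j(1-c_j)\in\B$ shows that $c_j^\infty\in\{0,1\}$. A countable dense family of Lipschitz functions completes the proof.
\end{proof}

\subsection{The Ledrappier--Young formula.}

The formula of \cite{LY} concerns diffeomorphisms and does not apply directly here. We use Feng's theorem \cite[Theorems 1.2--1.4]{Feng}, which reads as follows. Consider an ergodic stationary sequence drawn from finitely many affine maps of $\R^N$, with distinct Lyapunov exponents $0>\lambda_1>\dots>\lambda_l\ge-\infty$ of multiplicities $k_i$. Let $\mu$ be the law of the limit point of the compositions started in the remote past. Then $\mu$ is exact dimensional, and
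\begin{equation}\label{feng}
\dim\mu=\sum_{i=1}^l\sigma_i,\qquad \sigma_i=\frac{h_{i-1}-h_i}{|\lambda_i|}\in[0,k_i],
\end{equation}
for certain conditional entropies $h_0\ge\dots\ge h_l\ge0$. Here $h_0$ is the entropy of the sequence. The term $h_l$ measures overlaps: it is the entropy of the last map applied, given the resulting point and all later maps.

\begin{proposition}\label{LYprop}
Let $E\notin\F$ and let $\mu$ be an ergodic stationary measure, with mean avalanche size $\bar s$. Then $\mu$ is exact dimensional, and (\ref{feng}) holds with $h_0=\log N$. If moreover $\e>0$ and $E\ge\e/(1-\e)$, then
\begin{equation}\label{LYeq}
\sum_i\sigma_i|\lambda_i|=\log N-h_l,\qquad \sum_ik_i|\lambda_i|=\bar s\,|\log\e| .
\end{equation}
\end{proposition}

\begin{proof}
The types of the two-sided stationary chain form an ergodic sequence. By Lemma \ref{contract} its exponents are negative and $X_0=\lim_n f_{\alpha_0}\circ\dots\circ f_{\alpha_{-n}}(0)$, so Feng's theorem applies. The types determine the activations, so $h_0\ge\log N$. Lemma \ref{count} gives $h_0\le\log N+\delta\log K$ for every $\delta>0$.

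Under the additional hypothesis, $\det L_\alpha=\e^s$ for an avalanche of size $s$ \cite[Proposition 4]{BCK}; see also \cite{KR}. All exponents are then finite, and their sum is $\bar s\log\e$ by the ergodic theorem. The first identity follows from (\ref{feng}).
\end{proof}

\section{Critical energy, uniqueness and avalanche sizes.}

\subsection{Small critical energy.}

\subsubsection{The orbits avoid the singularities.}

The next statement is Conjecture 1 of \cite{BCK}, the singularities being the configurations at which a tie occurs. By (S), a lower bound on margins is a lower bound on the distance to this set.

\begin{proposition}\label{small}
There is $\bar E=\bar E(\Lambda,\e)>0$ such that, for Lebesgue almost every $E<\bar E$, there are $t_0$ and $r>0$ with the following property. Along every orbit, all steps after time $t_0$ have margin at least $r$.
\end{proposition}

\begin{proof}
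Put $c=\beta^D$ if $\e=0$, and $c=\min(\e,\beta)^D$ otherwise. Fix $a$ and let $y^k=R_\Lambda^ke_a$, with support $S_k$. This support is the ball of radius $k$ about $a$ in $\Lambda$, restricted to the sites at distance $\equiv k\pmod2$ when $\e=0$. We claim that
\begin{equation}\label{harnack}
y^k_i\ge c\|y^k\|\qquad(i\in S_k).
\end{equation}
For $k\le D$ we have $y^k_i\ge c$. For $k>D$, every site of $S_{k-D}$ is joined to $i$ by a path of exactly $D$ steps of positive weight. Indeed, one can pause if $\e>0$ and go back and forth if $\e=0$. So $y^k_i\ge c\|y^{k-D}\|\ge c\|y^k\|$.

Let $E_1<c^2$ and $E\in[E_1/2,E_1]$. Let $k_*$ be the first $k$ with $c\|y^k\|<E_1$, so that $k_*>D$. For any $x\in\M$, induction gives $A_k=S_k$ for $k<k_*$. Indeed $x^k\ge y^k$, so the sites of $S_k$ topple by (\ref{harnack}). Any other site is either untouched or, when $\e=0$, has just been emptied.

At stage $k_*$ the total energy is at most $(1/c+N)E_1$. By (\ref{maxsize}), the number of further topplings is bounded independently of $E_1$. Hence at most $K_1$ types occur for $E\in[E_1/2,E_1]$, where $K_1$ does not depend on $E_1$.

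A site $j$ first topples at the stage $k$ equal to its distance from $a$. Until then its initial energy has not moved, and $y^k\ge ce_j$. Thus $L_\alpha e_j\le c^{-1}L_\alpha e_a\le c^{-1}T_ax$, and $\|L_\alpha\|\le NE_1/c$.

For small $E_1$ these maps form a contracting iterated function system. Its attractor $\mathcal A$ satisfies
\[
\dim_H\mathcal A\le\frac{\log K_1}{\log(c/(NE_1))}<1 .
\]
The values taken on $\mathcal A$ by the finitely many tests form a compact set of Lebesgue measure zero. Orbits approach $\mathcal A$ uniformly, so every $E\in[E_1/2,E_1]$ outside this set has the required property. Cover $(0,\bar E)$ by such intervals.
\end{proof}

\subsubsection{Two sites with two stationary states.}

\begin{proposition}\label{counter}
Let $\Lambda$ be two adjacent sites of $\Z$, and let $0<\e\le1/10$. There are open intervals of values of $E$, accumulating at $0$, for which $\M$ contains two disjoint compact sets with nonempty interior, each invariant under both activations and each carrying a stationary measure.
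\end{proposition}

\begin{proof}
Put $u=\e+\beta=(1+\e)/2$ and $v=\beta-\e=(1-3\e)/2$. Then $u^2<v<u$. Let $a$ be the activated site and $a'$ the other one. If both sites topple at stages $1,\dots,k-1$, the two energies at stage $k\ge1$ are
\begin{equation}\label{two}
\tfrac12u^k(1+x_a+x_{a'}/u)\pm\tfrac12v^k(1+x_a+x_{a'}/v).
\end{equation}
Let $w_0$ range over a compact subinterval of $(1+u-\e\beta^2/u,\;1+u)$. For large $n$ take
\[
E=\tfrac12(u^n-v^n)+\tfrac14u^{2n}w_0 .
\]
For $1\le k<n$ both energies are at least $\frac12(u^k-v^k)>E$, so (\ref{two}) is valid up to $k=n$. At stage $n$ both are $E(1+o(1))$, and the larger exceeds $E$ because $v>u^2$. The smaller equals
\[
E+\tfrac14u^{2n}\big(w(x)-w_0+o(1)\big),\qquad w(x)=\frac{x_a+x_{a'}/u}{E}.
\]
All error terms are uniform in $x\in\M$ as $n\to\infty$.

If $w(x)-w_0$ is positive and bounded away from zero, both sites topple once more. The result is $E\,(u,u)+o(E)$. If it is negative and bounded away from zero, the larger site topples alone, which gives $E\,(\e,1+\beta)+o(E)$ up to order. The other site then topples. The result is $E\,(u+\beta^2,u-2\beta^2)+o(E)$ or its mirror image, which is stable since $u+\beta^2=1-\beta+\beta^2<1$.

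At $E\,(u,u)$ we have $w=1+u>w_0$. At the other two points, whichever site is activated,
\[
w\le 1+u-\beta^2(2-1/u)=1+u-\e\beta^2/u<w_0 .
\]
Let $U_+$ be a closed ball of radius $\eta E$ about the first point, and $U_-$ the union of such balls about the other two. For small fixed $\eta$ and large $n$, both maps $T_a$ send $U_\pm$ continuously into $U_\pm$. Each set therefore carries a stationary measure.
\end{proof}

Time averages in this example depend on the initial configuration, on sets of positive volume. This disproves Conjecture 2 of \cite{BCK}, which is stated for all $E$, $\Lambda$ and $\e$. It also shows that one cannot always take $k=1$ in Theorem \ref{finite}. The example has $E<\e/(1-\e)$, so it says nothing about the regime $\e\ll E$.

\subsection{Large critical energy.}

\begin{theorem}\label{unique}
Let $d\ge2$ and let $\Lambda$ be a box with at least two sites in each direction. Put
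\[
E_0=4d\quad\text{if }\e=0,\qquad E_0=\frac{1+2\beta}{\beta^2}\quad\text{if }\e>0 .
\]
If $E\ge E_0$ and $E\notin\Ex$, there is exactly one stationary measure $\mu$. Moreover, there are $C<\infty$ and $\vartheta<1$ such that
\[
|Q^n\varphi(x)-\mu(\varphi)|\le C\vartheta^n\|\varphi\|_\B\qquad(x\in\M,\ \varphi\in\B).
\]
\end{theorem}

We keep these hypotheses throughout the subsection. They imply $\beta E>2$, and $\beta E\ge2+1/\beta$ if $\e>0$. The proof steers two configurations together through controlled avalanches, as is done for the chain in \cite{FLM}. Here the added amount is fixed, so we can choose only where grains are added.

\subsubsection{Sweeps from a corner.}

Place a corner $o$ at the origin, with $\Lambda$ in the positive orthant. The \emph{level} of a site is the sum of its coordinates. Its neighbours on the previous level are its predecessors, and those on the next level are its successors. There are at most $d$ of each. For a vector $y$ define
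\begin{equation}\label{sweep}
m_i=y_i+\beta\sum_{i'\text{ pred.\ of }i}m_{i'},\qquad (Sy)_i=\e m_i+\beta\sum_{i'\text{ succ.\ of }i}m_{i'} .
\end{equation}
Put $h=(1-\beta)E$, and fix a neighbour $j$ of $o$. Call $z\in\M$ \emph{loaded} at $o$ if $z_o\ge E-1$ and $z_i\ge h$ for all $i\ne o$.

\begin{lemma}\label{sweeplem}
If $z$ is loaded at $o$, activating $o$ topples each site exactly once, level by level, and $z'=T_oz=S(z+e_o)$. The matrix $S$ is nonnegative with row sums less than one. There is $c_1>0$, independent of $z$, with $z'_i\le E-c_1$ for all $i$. Finally,
\begin{equation}\label{corner}
z'_o=(\e+d\beta^2)(z_o+1)+\beta\sum_{i\sim o}z_i,\qquad z'_j<h+1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1/(1-d\beta)=2/(1+\e)$. Then $(\e+d\beta)\kappa=1$ and $E+1<\kappa E$. If $0\le y\le E\one+e_o$, induction on the level gives $m_i<E+d\beta\kappa E=\kappa E$. Hence $(Sy)_i<E$. The choice $y=E\one$ bounds the row sums, and the choice $y=E\one+e_o$ gives $c_1$.

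Now take $y=z+e_o$. Then $m_o\ge E$, and every other site has a predecessor $i'$, so that
\begin{equation}\label{front}
m_i-E\ge h+\beta m_{i'}-E=\beta(m_{i'}-E)\ge0 .
\end{equation}
Thus the sites of level $k$ topple at stage $k$, with energies $m_i$. Afterwards their energies never exceed $(Sy)_i<E$, so they do not topple again.

The formula for $z'_o$ is immediate from (\ref{sweep}). On level one, $m_i\le M_1=E+\beta(E+1)$. The successors of $j$ have at most $2d-1$ predecessors in total, counted with multiplicity. Hence
\[
z'_j\le d\beta E+\big(\e+(2d-1)\beta^2\big)M_1 .
\]
Since $\e=1-2d\beta$ and $(2d-1)\beta\le1$, we have $(\e+(2d-1)\beta^2)(1+\beta)\le1-(2d-1)\beta$. Therefore $z'_j\le E-(d-1)\beta E+\beta<h+1$.
\end{proof}

\subsubsection{Steering two configurations.}

Call a pair $(z,\hat z)$ \emph{ready} if both configurations are loaded at $o$, $\|z-\hat z\|_\infty\le1$, and $z_j,\hat z_j<h+2$.

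\begin{lemma}\label{steer}
\begin{enumerate}
\item[(a)] Any two configurations can be carried to a ready pair, possibly by different words.
\item[(b)] Any configuration can be carried to some $z$ such that $(z,T_jz)$ is ready.
\item[(c)] For every ready pair there is one infinite activation sequence under which the two orbits have the same itinerary, and their margins are eventually bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Given any configuration, fill every site to $[E-1,E)$ and activate $o$. By (\ref{corner}), site $j$ is now below $h+1$. Fill it to $[h,h+1)$, and fill all other sites to $[E-1,E)$. Any two configurations obtained in this way form a ready pair, and so do such a $z$ and $T_jz=z+e_j$. This proves (a) and (b).

For (c), first let $\e>0$. We repeat the following round. Add $k$ grains at $j$, where the integer $0\le k<1/\beta$ is chosen below. Nothing topples, since $h+2+1/\beta\le E$. Then activate $o$. Both configurations undergo the sweep, and their difference becomes $S(z-\hat z)$, which has sup norm at most one. By (\ref{corner}), and since $d\ge2$ and $\beta\le1/4$,
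\[
|z'_o-\hat z'_o|\le\e+d\beta^2+d\beta=1-d\beta(1-\beta)\le1-\tfrac32\beta .
\]
The $k$ extra grains translate both corner values by $k\beta$. Consider the translations that keep the segment between these values at distance at least $\beta/4$ from $E+\Z$. They form a closed arc of $\R/\Z$ of length at least $\beta$. The points $k\beta$ have gaps at most $\beta$, so we can choose $k$ with $k\beta$ in this arc.

Now reload. At $o$, the same number of grains brings both values into $[E-1,E)$. At every other site, add the least number of grains that makes both values at least $h$. If any are added, both values end below $h+2$. The new pair is ready, by (\ref{corner}).

After the first round, the corner values stay at distance at least $\beta/4$ from $E$. By (\ref{front}), every toppling energy then exceeds $E$ by at least $\beta^{D+1}/4$. Every other test is at most
\[
\max\big(E-c_1,\;h+1+\lceil1/\beta\rceil\big)<E .
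\]
So the margins are bounded below.

If $\e=0$, no extra grains are needed. After a sweep from $o$, the opposite corner has energy exactly $0$ in both configurations. Reload as above for a sweep from that corner, and keep alternating between the two corners. Reloading causes no toppling because $h+2<E$. The energy of the triggering corner is always an integer, and $E$ is irrational. The margins are bounded below as before, with $\operatorname{dist}(E,\Z)$ in place of $\beta/4$.
\end{proof}

The functions in $\B$ are discontinuous, so it matters where the two orbits meet.

\begin{lemma}\label{close}
For every ready pair $(z,\hat z)$ there are words $w_k$ such that $\varphi(T_{w_k}z)-\varphi(T_{w_k}\hat z)\to0$ for all $\varphi\in\B$.
\end{lemma}

\begin{proof}
Let $z_n,\hat z_n$ be the orbits in Lemma \ref{steer}(c), with margins eventually at least $r$. By Lemma \ref{contract} and compactness, there are large $n<n'$ such that $\|z_n-\hat z_n\|\le r/2$ and $\|z_{n'}-z_n\|\le r/4$, and such that the affine map $\Psi$ applied between these times has linear part of norm at most $1/2$.

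The set $U=\{y\ge0:\|y-z_n\|\le r/2\}$ lies in $\M$. By (S), the activations between times $n$ and $n'$ act on all of $U$ as $\Psi$, and $\Psi(U)\subset U$. Repeating this word drives both $z_n$ and $\hat z_n$ to the fixed point $z_*\in U$ of $\Psi$.

This point solves a nonsingular linear system over $\F$. So all tests along all its orbits take values in $\F$. Since $E\notin\F$, the point $z_*$ is tie-free, and every $\varphi\in\B$ is continuous there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\varphi\in\B$ satisfy $Q\varphi=\zeta\varphi$ with $|\zeta|=1$. For any stationary $\mu$, expanding the square gives
\[
\frac1N\sum_a\int|\varphi\circ T_a-\zeta\varphi|^2\,d\mu=0 .
\]
Hence the forward invariant set
\[
Z=\{x:\varphi(T_wx)=\zeta^{|w|}\varphi(x)\text{ for all words }w\}
\]
has full measure for every stationary measure. By Lemma \ref{close}, $\varphi(z)=\varphi(\hat z)$ for every ready pair in $Z$.

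If $\zeta\ne1$, Lemma \ref{steer}(b) carries any $x\in Z$ to a point $z$ with $\varphi(z)=\varphi(T_jz)=\zeta\varphi(z)$. So $\varphi=0$ on $Z$. If $\zeta=1$, Lemma \ref{steer}(a) shows that $\varphi$ is constant on $Z$, and we subtract this constant. In both cases $|\varphi|\le Q^n|\varphi|$ for all $n$, and (\ref{Pi}) gives $|\varphi(x)|\le\nu_x(|\varphi|)=0$ for every $x$.

Thus $1$ is the only eigenvalue of modulus one, and it is simple. Theorem \ref{finite} completes the proof.
\end{proof}

\subsection{The size of avalanches.}

\subsubsection{The mean size.}

Let $\bar g=N^{-1}\sum_ig_i$. In the abelian sandpile each toppling moves a fixed amount, and Dhar's Green function argument \cite{Dhar} gives the mean size exactly; see \cite{Pru} for related models. Here the same argument gives only an upper bound, since a toppling may move much more than $(1-\e)E$. We control this with the quadratic form $\langle x,Gx\rangle$, which is classical for relaxation methods and is used for chip-firing in \cite{BS}.

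\begin{theorem}\label{size}
For all $\Lambda$, $\e$ and $E$, every stationary measure satisfies
\begin{equation}\label{mean}
\frac{1+\e}{2E+1}\cdot\frac{\bar g}{1-\e}\;\le\;\bar s\;\le\;\frac1E\cdot\frac{\bar g}{1-\e}.
\end{equation}
From any initial configuration, the lower and upper limits of the time-averaged size almost surely obey the same bounds.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_{n'}$ be the amounts emitted in the individual topplings of the first $n$ avalanches, so that $n'$ is their total size. By (\ref{linear}),
\[
\sum_kv_k=\sum_{t\le n}g_{a_t}+O(1)=n\bar g+o(n)\quad\text{almost surely.}
\]
Each $v_k\ge(1-\e)E$, which gives the upper bound.

Let $H(x)=\langle x,Gx\rangle$. Adding a grain at $a$ to a stable configuration raises $H$ by $2(Gx)_a+G_{aa}\le(2E+1)g_a$. A relaxation stage replaces $x$ by $x-\Delta v$, where $v=(1-\e)\one_Ax$. It lowers $H$ by
\[
2\langle x,v\rangle-\langle v,\Delta v\rangle=\Big(\frac2{1-\e}-1\Big)\langle v,v\rangle+\langle v,Pv\rangle\ge\frac{1+\e}{1-\e}\langle v,v\rangle .
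\]
Since $H$ is bounded on $\M$,
\[
\sum_kv_k^2\le\frac{1-\e}{1+\e}(2E+1)\,n\bar g+o(n).
\]
The Cauchy--Schwarz inequality $n'\ge(\sum v_k)^2/\sum v_k^2$ gives the lower bound. For a stationary measure, take expectations and use bounded convergence.
\end{proof}

The ratio of the two bounds is $(2+1/E)/(1+\e)$, whatever the lattice. On the cube $\{1,\dots,L\}^d$,
\[
\operatorname{dist}(i,\Z^d\setminus\Lambda)^2\le g_i\le d(L+1)^2/4 ,
\]
with Euclidean distance. The first inequality is optional stopping for the squared displacement of the walk. The second follows by comparison with the function $d\,i_1(L+1-i_1)$. Hence $\bar s\asymp L^2$ at fixed $d,E,\e$. This replaces the conditional bound $\bar s\ge\log N/|\log\e|$ of \cite{BCK}, and it includes the case $\e=0$.

\subsubsection{Contraction, dimension and the critical exponent.}

\begin{corollary}
Fix $\e>0$ and $E\ge\e/(1-\e)$ with $E\notin\F$. For every ergodic stationary measure on the cube of side $L$, the sum of the Lyapunov exponents is of order $-L^2$. For all large $L$, every such measure has dimension less than $N$.
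\end{corollary}

\begin{proof}
The first claim follows from (\ref{LYeq}) and (\ref{mean}). They also give
\[
\sum_i(k_i-\sigma_i)|\lambda_i|\ge\bar s\,|\log\e|-d\log L>0
\]
for large $L$. Thus $\sigma_i<k_i$ for some $i$.
\end{proof}

In \cite{BCK}, singularity of the measure was shown for small $E$ at fixed size. The crossover energy $E_c^*(N)$, defined there by $\bar s\,|\log\e|=\log N$, was computed numerically. By (\ref{mean}), any solution of this equation is of order $L^2/\log L$.

The next bound does not assume finite-size scaling, which simulations call into question for this model \cite{PV}.

\begin{corollary}
Fix $d,E,\e$, and let $P_L$ be the distribution of the avalanche size under a stationary measure on the cube of side $L$. If $P_L(s)\le Cs^{-\tau}$ for all $s\ge1$ and infinitely many $L$, with $C$ independent of $L$, then
\[
\tau\le2-\frac2{d+2}.
\]
\end{corollary}

\begin{proof}
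The hypothesis persists when $\tau$ is decreased, so it suffices to treat $\tau<2$. By (\ref{maxsize}), $s\le C'L^{d+2}$. Hence $\bar s=O(L^{(d+2)(2-\tau)})$, while $\bar s\asymp L^2$.
\end{proof}

In the plane this gives $\tau\le3/2$.

\section{Conclusion.}

Outside a set of critical energies of dimension zero, the singularities of the Zhang model are met so rarely that it has finitely many ergodic stationary states, and the dimension formula holds for each. The number of states depends on the parameters. It can exceed one at small critical energy, and it equals one on boxes of every size above a fixed bound. The order of the mean avalanche size is the same in all of them.

The following questions remain open.

\begin{enumerate}
\item \textbf{The exceptional set.} The set $\Ex$ is not explicit and contains all rational energies. Theorems \ref{finite} and \ref{unique} therefore cannot be applied to a prescribed value of $E$. Can $\Ex$ be removed when $E\ge E_0$?

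\item \textbf{Intermediate energies and other shapes.} Is the stationary state unique whenever $E\ge\e/(1-\e)$? Our proof needs a corner from which the whole lattice can be swept.

\item \textbf{The rate of mixing.} The bound $E_0$ is independent of $L$, but we have no estimate of $\vartheta$ in terms of $L$.

\item \textbf{Overlaps.} The term $h_l$ in (\ref{LYeq}) takes the place of the invertibility assumption of \cite{BCK}. We do not know in general when it vanishes.

\item \textbf{The tail of the size distribution.} We have bounded the exponent of a possible power law, but have not shown that a power law holds.
\end{enumerate}

\end{document}
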